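\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\bar d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CM}{\mathcal C_M}

\title{The minimax rate of estimating stationary processes in $\bar d$-distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-null stationary process on $q$ symbols with summable continuity rate is to be estimated in $\bar d$-distance from $n$ consecutive observations. For the processes whose continuity rate is bounded by a sequence $\gamma_k$, the minimax risk is shown to be of exact order $\sqrt{q^k/(kn)}$, where $k$ is the first positive index with $\gamma_k\le\sqrt{q^k/n}$. This gives $(\log n)^{-s-1/2}$ for $\gamma_k=(k+1)^{-s}$ and $n^{-s/(2s+1)}(\log n)^{-1/2}$ for $\gamma_k=q^{-sk}$. The formula needs a mild regularity condition on $\gamma$, and it is shown to fail without one. A single estimator, which uses no information about $\gamma$, attains all these rates. In addition, an oracle inequality is proved for the Markov estimator whose order is chosen by penalized maximum likelihood. It improves the rate in a theorem of Talata and removes both its assumption on the restricted continuity rate and its bound on the order.
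\end{abstract}

\section{Introduction}

How accurately can the law of a stationary process with finite alphabet be recovered from one realization of length $n$? Here the accuracy is measured by Ornstein's $\db$-distance, the smallest frequency of disagreements with which two processes can be coupled.

Ornstein and Weiss \cite{OW} showed that consistent estimation in this distance is possible for all processes isomorphic to i.i.d.\ ones. Csisz\'ar and Talata \cite{CT} obtained a rate for the empirical Markov chain of a deterministic order. Talata \cite[Theorem 5.4]{T} let the sample choose the order, by penalized maximum likelihood (PML). His theorem, the closest earlier result, assumes non-nullness, a summable continuity rate and a uniformly convergent restricted continuity rate. It restricts the orders to a small multiple of $\log n$, and its error bound is never of smaller order than $n^{-1/4}$.

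Related problems are better understood. The distance between a process and its Markov approximations is bounded in \cite{BFG,GLT,CGT}. Oracle inequalities for the transition probabilities are given by Oliveira \cite{Ol}. For finite memory, there are minimax results on prediction \cite{HJW} and on the transition probabilities \cite{Sk}. I know of no earlier determination of the minimax risk in $\db$-distance for processes with infinite memory.

In this paper, that risk is found up to constant factors. The usual balance between the bias $\gamma_k$ and the fluctuation $\sqrt{q^k/n}$ of a $k$-order model does not give the answer. The risk is smaller by the factor $\sqrt k$, which is of order $\sqrt{\log n}$ for both polynomial and exponential memory decay. The lower bound holds for every summable $\gamma$. The matching upper bound holds, in particular, whenever $\gamma$ is regularly varying, exponential or eventually zero, and it is attained adaptively.

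The PML Markov estimator is analyzed as well. Under non-nullness and summability alone, it achieves the best tradeoff between the continuity rate and the penalty, over all orders. With the BIC penalty it is therefore within a factor $\log n$ of the minimax risk. It is not minimax, however: for polynomial decay it loses exactly a factor $\sqrt{\log n}$.

The gain of $\sqrt k$ has the following origin. By duality, $\db$ tests the difference of two kernels against averaged martingale increments of a Lipschitz function. These averages turn out to have bounded total influence. Such functions lie within $O(k^{-1/2})$ of a space of dimension about $q^{k/2}$, so only that many parameters have to be estimated to a higher precision.

Several ingredients are borrowed. The coupling and concentration estimates are those of \cite{Ma,BFG,CGT}. For product measures, the approximation of functions of small influence by low-degree polynomials is classical \cite{OD}. Versions for high-temperature graphical models, with bounds on the eigenvalues of Glauber dynamics, appear in \cite{CGMV}; the processes here need not satisfy such conditions, and a direct trace estimate is used. A Wasserstein loss is also known to improve the rates of density estimation \cite{NB}. The final selection among candidates is a minimum distance method in the manner of Yatracos \cite{Ya} and Baraud \cite{Ba}. The control of overestimated orders by code lengths follows \cite{BC,CS}.

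Section \ref{s:not} fixes the notation. The result on the PML estimator is stated in Section \ref{s:pml}, and the minimax results in Section \ref{s:main}. The covering bound behind the upper estimate is proved in Section \ref{s:ent}. Sections \ref{s:up} and \ref{s:low} give the proofs of the upper and the lower bounds. Auxiliary lemmas are collected in the Appendix.

\section{Processes and continuity rates}\label{s:not}

The alphabet $A$ has $q\ge2$ elements, and logarithms are natural. Write $x_i^j=x_i,\dots,x_j$, $x_{\le t}=x_{-\infty}^t$ and $x_{<t}=x_{-\infty}^{t-1}$. For two distributions, $\|\mu-\nu\|=\frac12\sum|\mu-\nu|$ is the total variation distance and $H(\mu,\nu)=(\sum(\sqrt\mu-\sqrt\nu)^2)^{1/2}$ is the Hellinger distance.

A stationary process is identified with its law $P$. Its marginal on $A^L$ is $P_L$. The probability of a string $w$ is $P(w)$, and $P(a|w)=P(wa)/P(w)$. A \emph{kernel} of $P$ is a version $g=g^P$, defined for all pasts, of the conditional law of $X_0$ given $X_{<0}$. The probability it assigns to a string $z$ after the past $x$ is $g(z|x)$. The \emph{continuity rate} is
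\[
v_k=v_k(P)=\sup\bigl\{\|g(\cdot|x)-g(\cdot|y)\|:\ x_{-k}^{-1}=y_{-k}^{-1}\bigr\},\qquad k\ge0 .
\]
It is non-increasing, and the rate $\bar\gamma(k)$ used in \cite{T} satisfies $v_k\le\bar\gamma(k)\le2v_k$. Put
\[
\kappa(g)=\prod_{j\ge0}(1-v_j),\qquad v_k^*=\sum_{l\ge0}2^{l/2}v_{2^lk}\quad(k\ge1).
\]

\begin{definition}
For an integer $M\ge q$, the class $\CM$ consists of the stationary processes having a kernel with $g\ge1/M$ and $\sum_{j\ge0}v_j\le M$.
\end{definition}

Every non-null process with summable continuity rate belongs to some $\CM$. Throughout, $K=e^{M^2}$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $q$ and $M$ and may change from line to line. For $P\in\CM$,
\begin{equation}\label{e:basic}
\kappa(g)\ge\frac1K,\qquad v_k\le\frac M{k+1},\qquad v_k^*\le\frac{4M}k,
\end{equation}
where the first bound follows from $1-v_j\ge1/M$. Also $g(z|x)/g(z|y)\le\prod_j(1+Mv_j)\le K$, hence
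\begin{equation}\label{e:quasi}
K^{-1}P(z)\le g(z|x)\le KP(z)\qquad\text{for all strings $z$ and pasts $x$.}
\end{equation}

Let $\Lip_N$ be the set of functions $f:A^N\to\mathbb R$ that change by at most $1$ when one coordinate is changed, and let $Pf$ be the mean of $f$ under $P_N$. The distance $\db_N(P,Q)$ is the smallest expected fraction of disagreements in a coupling of $P_N$ and $Q_N$. By Kantorovich duality and superadditivity (see \cite{Sh} for the latter),
\[
\db_N(P,Q)=\frac1N\max_{f\in\Lip_N}(Qf-Pf),\qquad \db(P,Q)=\lim_N\db_N(P,Q)=\sup_N\db_N(P,Q).
\]
The loss in \cite{T} is $\db_n$, so upper bounds for $\db$ apply to it.

Given a kernel $g$ and $f\in\Lip_N$, define
\begin{equation}\label{e:ft}
f_t(x_{\le t})=\sum_{z\in A^{N-t}}g(z|x_{\le t})f(x_1^tz),\qquad F_t(x_{<t},a)=f_t(x_{<t}a)-f_{t-1}(x_{<t}),
\end{equation}
for $0\le t\le N$ and $1\le t\le N$, respectively. Thus $f_N=f$ and $\sum_ag(a|x)F_t(x,a)=0$.

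\section{Markov estimators with estimated order}\label{s:pml}

Let $\hat P$ be the stationary process obtained by repeating the sample $X_1^n$ periodically, with a uniformly random phase. Thus $\hat P(w)$ is the frequency of $w$ in the sample read around a circle. Let
\[
\hat h_k=-\sum_{w\in A^k,\,a\in A}\hat P(wa)\log\hat P(a|w).
\]

\begin{definition}
The \emph{empirical Markov estimator} $\hat P[k]$ is the stationary Markov chain of order $k$ with marginal $\hat P_{k+1}$ on $A^{k+1}$. For $0\le r<n$, the \emph{PML order} $\hat k$ is the smallest minimizer over $0\le k\le r$ of
\[
n\hat h_k+(q-1)q^k\pen(n).
\]
\end{definition}

The choice $\pen(n)=\frac12\log n$ gives the BIC, and $r=n-1$ imposes no bound on the order.

\begin{remark}
This is the estimator of \cite{T}, except that the counts are circular. The convention adds $k$ strings to those counted. It is needed for large orders, where the ordinary empirical chain can have undefined transitions or be trapped in the end of the sample.
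\end{remark}

\begin{theorem}\label{t:pml}
Let $P\in\CM$, $n\ge2$, $0\le r<n$ and $\pen(n)\ge\frac12\log n$. For any $u>0$, with probability at least $1-3e^{-u}$,
\[
\db\bigl(P,\hat P[\hat k]\bigr)\le C\min_{0\le k\le r}\Bigl\{v_k+\sqrt{\frac{q^k\pen(n)}n}\Bigr\}+C\sqrt{\frac un}.
\]
\end{theorem}
\begin{proof} See Section \ref{s:up}. \end{proof}

With $u=2\log n$, the Borel--Cantelli lemma shows that eventually almost surely the bound holds without its last term.

\begin{remark}
In \cite[Theorem 5.4]{T}, $r=\lfloor\eta\log_2n\rfloor$ and $\pen(n)=O(\sqrt n)$. The error bound there is at least a constant multiple of
\[
\max\Bigl\{\bar\gamma\bigl(\lfloor(\eta/\theta_2)\log_2n\rfloor\bigr),\ n^{-(1-4\eta\log_2(q^4/p))/(4\theta_1)}\Bigr\},
\]
where $p=\inf g$, and $\theta_1\ge1$, $\theta_2>1$ come from the assumption on the restricted continuity rate. The term $k=r$ in Theorem \ref{t:pml} is $O(v_r+n^{-1/4+(\eta/2)\log_2q})$, which is already of no larger order whenever that bound is non-trivial. The minimum over $k$ can be much smaller. If $v_k\le q^{-sk}$, the BIC without a bound on the order has the rate $(\log n/n)^{s/(2s+1)}$.
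\end{remark}

\section{Minimax estimation of processes}\label{s:main}

An estimator is a map from $A^n$ to the stationary processes. The first result is an upper bound for each individual process.

\begin{theorem}\label{t:adapt}
There are estimators $\tilde P^{(n)}$, $n\ge2$, depending only on the sample and the alphabet, such that for every $M$ and every $P\in\CM$,
\[
\E\,\db\bigl(P,\tilde P^{(n)}\bigr)\le C\min_{k\ge1}\frac1{\sqrt k}\Bigl(v_k^*+\sqrt{\frac{q^k}n}\Bigr).
\]
\end{theorem}
\begin{proof} The construction and the proof are in Section \ref{s:up}. \end{proof}

Let $0<p<1/q$, and let $\gamma=(\gamma_k)_{k\ge0}$ be non-increasing and summable, with $\gamma_0>0$. Denote by $\mathcal P(p,\gamma)$ the class of stationary processes with $g\ge p$ and $v_k\le\gamma_k$ for all $k$. Define
\[
\mathcal R_n=\inf_{\tilde P}\sup_{P\in\mathcal P(p,\gamma)}\E\,\db(P,\tilde P),\qquad
k_n=\min\Bigl\{k\ge1:\gamma_k\le\sqrt{q^k/n}\Bigr\},\qquad \eps_n=\sqrt{q^{k_n}/n},
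\]
where the infimum is over all estimators. Call $\gamma$ \emph{regular} if, for some constant $C_0$,
\[
\sum_{l\ge0}2^{l/2}\gamma_{2^lk}\le C_0\gamma_k\qquad\text{for all }k\ge1 .
\]
It suffices that $\gamma_{2k}\le\theta\gamma_k$ for all large $k$, with some $\theta<1/\sqrt2$. So every summable regularly varying sequence is regular, as are the exponential, stretched exponential and eventually vanishing ones.

The main result of the paper is the next theorem.

\begin{theorem}\label{t:minimax}
There are $c,C>0$, depending only on $q$, $p$ and $\gamma$, such that for all $n\ge2$,
\[
c\,\frac{\eps_n}{\sqrt{k_n}}\le\mathcal R_n\le C\eps_n .
\]
If $\gamma$ is regular, then
\[
c\,\frac{\eps_n}{\sqrt{k_n}}\le\mathcal R_n\le C\,\frac{\eps_n}{\sqrt{k_n}},
\]
and the upper bound is attained by $\tilde P^{(n)}$.
\end{theorem}
\begin{proof}
The last upper bound is Theorem \ref{t:adapt} with $k=k_n$. The bound $C\eps_n$ is attained by $\hat P[k_n]$, by integrating the tail bound of Proposition \ref{p:fixed}; it is trivial if $k_n\ge n$. The lower bound is proved in Section \ref{s:low}.
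\end{proof}

Evaluating $k_n$ gives the following rates.

\begin{corollary}
\begin{enumerate}
\item[(i)] If $\gamma_k=(k+1)^{-s}$ with $s>1$, then $\mathcal R_n\asymp(\log n)^{-s-1/2}$.
\item[(ii)] If $\gamma_k=q^{-sk}$ with $s>0$, then $\mathcal R_n\asymp n^{-s/(2s+1)}(\log n)^{-1/2}$.
\item[(iii)] If $\gamma_k=0$ for large $k$, then $\mathcal R_n\asymp n^{-1/2}$.
\end{enumerate}
\end{corollary}

The regularity condition cannot be dropped, and $\tilde P^{(n)}$ cannot be replaced by the PML estimator.

\begin{proposition}\label{p:neg}
\begin{enumerate}
\item[(i)] There is a summable non-increasing $\gamma$ for which $k_n\to\infty$ and $\mathcal R_n\ge c\,\eps_n$ for infinitely many $n$.
\item[(ii)] Let $\gamma_k=(k+1)^{-s}$, $s>1$. For any bound on the order, any $\pen(n)\ge\frac12\log n$ and all large $n$,
\[
\sup_{P\in\mathcal P(p,\gamma)}\E\,\db\bigl(P,\hat P[\hat k]\bigr)\ge c\,(\log n)^{-s}.
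\]
\end{enumerate}
\end{proposition}
\begin{proof} See Section \ref{s:low}. \end{proof}

\begin{remark}
By Theorem \ref{t:pml}, the order in (ii) is exact for the BIC with $r=n-1$. The estimator $\tilde P^{(n)}$ is built from nets, and no claim of computational efficiency is made. For irregular $\gamma$, the risk is determined here only up to the factor $\sqrt{k_n}=O(\sqrt{\log n})$.
\end{remark}

\section{Local covering numbers}\label{s:ent}

This section proves that a neighborhood of radius $\eps$ in the statistical sense can be covered by few $\db$-balls of radius about $\eps/\sqrt k$.

\begin{theorem}\label{t:cover}
Let $k\ge1$ and $\eps>0$. Suppose that $\mathcal B\subset\CM$ satisfies
\[
v_k^*(P)\le\eps\quad\text{and}\quad H(P_{k+1},Q_{k+1})\le2\eps\qquad\text{for all }P,Q\in\mathcal B .
\]
Then $\mathcal B$ has a subset of at most $\exp(C_Mq^{3k/4})$ elements such that every member of $\mathcal B$ is within $\db$-distance $C_M(\eps+k\eps^2)/\sqrt k$ of one of them. The constant $C_M$ depends only on $q$ and $M$.
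\end{theorem}

Two propositions are needed. For $G:A^L\to\mathbb R$, $B\subset\{1,\dots,L\}$ and $W$ with law $Q_L$, the \emph{influence} of $B$ on $G$ is
\[
\Inf_B^Q(G)=\E\bigl(G(W)-\E[G(W)|W_{B^c}]\bigr)^2 .
\]

\begin{proposition}\label{p:inf}
Let $P,Q\in\CM$, let $Y$ have law $Q$, and suppose that
\[
\E\|g^Q(\cdot|Y_{<0})-g^P(\cdot|Y_{<0})\|^2\le\eta^2 .
\]
Let $f\in\Lip_N$, and define $F_t$ by \eqref{e:ft} with the kernel $g^P$. For $a\in A$ and $1\le L<N$, put
\begin{equation}\label{e:G}
G(w)=\frac1N\sum_{t=L+1}^N\E\bigl[F_t(Y_{<t},a)\,\big|\,Y_{t-L}^{t-1}=w\bigr],\qquad w\in A^L .
\end{equation}
Then $|G|\le K$ and, for every $b\ge1$,
\[
\sum_B\Inf^Q_B(G)\le C\bigl(b+\sqrt b\,L\eta\bigr),
\]
where $B$ runs over the intervals of length $b$ in $\{1,\dots,L\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:coup}(i), $|F_t|\le K$, so $|G|\le K$.

\emph{The effect of one block on the later increments.} Fix $b\le s<N$. Let $Y'$ be obtained from $Y$ by replacing $Y_{s-b+1}^s$ with an independent string $Z$ of law $Q_b$. For $s\le t\le N$, put $S_t=f_t(Y_{\le t})-f_t(Y'_{\le t})$.

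By \eqref{e:quasi}, the joint law of $Y_{\le s-b}$, $Y_{s-b+1}^s$ and $Y_{s+1}^t$ is at most $K^2$ times the product of their laws. By Lemma \ref{l:coup}(i), $f_t/K$ belongs to $\Lip_b$ as a function of the middle block. The variance bound in Lemma \ref{l:coup}(ii), applied to $Q$, therefore gives
\begin{equation}\label{e:S}
\E S_t^2\le2K^6b .
\end{equation}
For $t>s$, we have $S_t-S_{t-1}=F_t(Y_{<t},Y_t)-F_t(Y'_{<t},Y_t)$. Let $m_t$ be the conditional mean of this increment given $Z$ and $Y_{<t}$. The function $F_t(x,\cdot)$ has mean zero under $g^P(\cdot|x)$ and oscillation at most $K$. The pasts $Y_{<t}$ and $Y'_{<t}$ share their last $t-1-s$ symbols. Hence
\[
|m_t|\le K\bigl(2\|g^Q(\cdot|Y_{<t})-g^P(\cdot|Y_{<t})\|+v_{t-1-s}(P)\bigr).
\]
Sum the identity $\E(S_t-S_{t-1})^2=\E S_t^2-\E S_{t-1}^2-2\E S_{t-1}m_t$ over $s<t\le\min(s+L,N)$. By \eqref{e:S} and the Cauchy--Schwarz inequality, the sum is at most $Cb+C\sqrt b\,(L\eta+M)$. Given $Z$ and $Y_{<t}$, the event $Y_t=a$ has probability at least $1/M$. Thus
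\begin{equation}\label{e:block}
\sum_{t=s+1}^{\min(s+L,N)}\E\bigl(F_t(Y_{<t},a)-F_t(Y'_{<t},a)\bigr)^2\le C\bigl(b+\sqrt b\,L\eta\bigr).
\end{equation}

\emph{Removing the remote past.} Fix $L<t\le N$. Write $W=Y_{t-L}^{t-1}$, $V=Y_{<t-L}$, $F=F_t(Y_{<t},a)$ and $G_t(W)=\E[F|W]$. For $B=\{i+1,\dots,i+b\}$, put $F^B=\E[F|V,W_{B^c}]$. Then
\[
G_t-\E[G_t|W_{B^c}]=\E[F-F^B|W]+\bigl(\E[F^B|W]-\E[F^B|W_{B^c}]\bigr).
\]
The last difference is at most $2K$ times the total variation distance between the laws of $V$ given $W$ and given $W_{B^c}$. By Pinsker's inequality,
\begin{equation}\label{e:infsplit}
\Inf_B^Q(G_t)\le2\E(F-F^B)^2+4K^2I(V;W_B|W_{B^c}),
\end{equation}
where $I$ denotes mutual information. The chain rule, and the bound of the Kullback--Leibler divergence by the $\chi^2$-divergence, give
\[
I(V;W_B|W_{B^c})\le I(V;W_{i+1}^L|W_1^i)=\sum_{j=i}^{L-1}I(V;W_{j+1}|W_1^j)\le4M\sum_{j\ge i}v_j(Q)^2 .
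\]
The sum of these terms over $i\ge0$ is at most $4M\sum_j(j+1)v_j(Q)^2\le4M^3$, by \eqref{e:basic}.

Let $s=t-L-1+i+b$ be the time at which $B$ ends. For each value of $Z$, the variable $F_t(Y'_{<t},a)$ is a function of $(V,W_{B^c})$. So $\E(F-F^B)^2$ is at most the term with index $t$ in \eqref{e:block}. Now sum \eqref{e:infsplit} over $t$ and $B$, grouping the first terms by $s$:
\[
\sum_{t=L+1}^N\sum_B\Inf^Q_B(G_t)\le CN\bigl(b+\sqrt b\,L\eta\bigr).
\]
The claim follows because $G=N^{-1}\sum_tG_t$ and $\Inf_B^Q$ is a non-negative quadratic form.
\end{proof}

For $L,b\ge1$, consider the intervals $\{i+1,\dots,i+b\}\cap\{1,\dots,L\}$, $-b<i<L$, counted with multiplicity. At most $L$ of them have length $b$, and at most $2b$ are shorter. For $R\in\CM$, define a self-adjoint operator on $L^2(R_L)$ by
\[
\mathcal L_{L,b}=\frac1b\sum_B(\mathrm{Id}-E_B),
\]
where $B$ runs over these intervals and $E_B$ is the conditional expectation given $W_{B^c}$. Its quadratic form is $b^{-1}\sum_B\Inf_B^R$.

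\begin{proposition}\label{p:weyl}
For any $\lambda>0$, the operator $\mathcal L_{L,b}$ has at most $q^{b\lambda}(K^4+1)^{L/b+2}$ eigenvalues in $[0,\lambda]$, counted with multiplicity.
\end{proposition}

\begin{proof}
Grouping by $i\bmod b$ splits the intervals into $b$ partitions of $\{1,\dots,L\}$, each with at most $L/b+2$ blocks. Let $\mathcal L'$ be the sum of $\mathrm{Id}-E_B$ over one partition. Then $e^{-\tau\mathcal L'}$ is the transition matrix, at time $\tau$, of the chain in which each block has its own rate one Poisson clock and is resampled from its conditional law when the clock rings.

By \eqref{e:quasi}, $R(w)$ is within a factor $K^2$ of the product of the probabilities of the parts of $w$ before, in and after $B$. Hence $R(w_B|w_{B^c})\le K^4R(w_B)$.

Condition on the clocks, and let $\mathcal S$ be the set of blocks that ring by time $\tau$. For the chain to return to its initial state $w$, the last update of each $B\in\mathcal S$ must produce $w_B$. This has probability at most $\prod_{B\in\mathcal S}K^4R(w_B)$. Summing over $w$ gives at most $\prod_{B\in\mathcal S}K^4\prod_{B\notin\mathcal S}q^b$. Averaging over the clocks,
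\[
\Tr e^{-\tau\mathcal L'}\le(K^4+e^{-\tau}q^b)^{L/b+2}.
\]
The map $T\mapsto\Tr e^T$ is convex on self-adjoint operators, so the same bound holds for the average $\mathcal L_{L,b}$ of the $b$ operators $\mathcal L'$. The number of eigenvalues in $[0,\lambda]$ is at most $e^{\tau\lambda}\Tr e^{-\tau\mathcal L_{L,b}}$. Take $\tau=b\log q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cover}]
Fix a reference process $R\in\mathcal B$, and let $P,Q\in\mathcal B$ be arbitrary.

\emph{Step 1: comparing members of $\mathcal B$.} For $w\in A^k$,
\[
\sqrt{Q(w)}\bigl(\sqrt{P(a|w)}-\sqrt{Q(a|w)}\bigr)=\sqrt{P(wa)}-\sqrt{Q(wa)}+\bigl(\sqrt{Q(w)}-\sqrt{P(w)}\bigr)\sqrt{P(a|w)} .
\]
Since $\|\mu-\nu\|\le H(\mu,\nu)$ and $H(P_k,Q_k)\le H(P_{k+1},Q_{k+1})$, this yields
\begin{equation}\label{e:l2}
\sum_{w\in A^k}Q(w)\|P(\cdot|w)-Q(\cdot|w)\|^2\le(4\eps)^2 .
\end{equation}
As $v_k\le\eps$, the same bound holds with $(6\eps)^2$ for longer contexts and for the infinite past. In particular, Proposition \ref{p:inf} applies with $\eta=6\eps$. Next,
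\[
H^2(Q_{t+1},R_{t+1})-H^2(Q_t,R_t)=\sum_{w\in A^t}\sqrt{Q(w)R(w)}\,H^2\bigl(Q(\cdot|w),R(\cdot|w)\bigr).
\]
Use $2\sqrt{QR}\le Q+R$, and $H^2(\mu,\nu)\le M\|\mu-\nu\|^2$ for $\mu,\nu\ge1/M$. For $t\ge k$, the right side is then at most $36M\eps^2$. Therefore
\begin{equation}\label{e:hell}
H^2(Q_L,R_L)\le CL\eps^2,\qquad L\ge k .
\end{equation}

\emph{Step 2: decomposing the kernel.} Let $J=\lceil\log_2k\rceil$ and $L_l=2^lk$ for $0\le l\le J$. Put
\[
u^P_{0,a}(x)=P(a|x_{-k}^{-1}),\qquad u_{l,a}^P(x)=P(a|x_{-L_l}^{-1})-P(a|x_{-L_{l-1}}^{-1})\quad(l\ge1),
\]
and regard $\Delta_{l,a}=u^Q_{l,a}-u^P_{l,a}$ as a function on $A^{L_l}$. Since $v_{L_J}\le2^{-J/2}v_k^*$,
\begin{equation}\label{e:rem}
\Bigl|g^Q(a|x)-g^P(a|x)-\sum_{l=0}^J\Delta_{l,a}(x)\Bigr|\le\frac{2\eps}{\sqrt k}.
\end{equation}
The norms of $\Delta_{l,a}$ in $L^2(Q)$ and in $L^2(R)$ are at most $e_l$, where $e_0=8\eps$ and $e_l=v_{L_{l-1}}(P)+v_{L_{l-1}}(Q)$ for $l\ge1$. For $l=0$ this follows from \eqref{e:l2} and the triangle inequality through $R$; for $l\ge1$ the bound is pointwise. From $v_k^*\le\eps$ and $\sum_lL_lv_{L_l}\le2\sum_jv_j$,
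\begin{equation}\label{e:sums}
\sum_l2^{l/2}e_l\le C\eps,\qquad\sum_lL_le_l\le C(1+k\eps).
\end{equation}

Let $b_0=\lceil4\log_q(K^4+1)\rceil$ and $b_l=2^lb_0$. Let $\Pi_l$ be the spectral projection of $\mathcal L_{L_l,b_l}$ onto the eigenvalues in $[0,k/(4b_l)]$. It depends on $R$ but not on $P$ or $Q$. By Proposition \ref{p:weyl},
\begin{equation}\label{e:rank}
\operatorname{rank}\Pi_l\le Cq^{k/2}.
\end{equation}

\emph{Step 3: bounding the distance.} Let $N>L_J$ and $f\in\Lip_N$. Denote by $G_{l,a}$ the function \eqref{e:G} with $L=L_l$. By Lemma \ref{l:coup}(iii), \eqref{e:rem} and the stationarity of $Q$,
\begin{equation}\label{e:dual}
\frac{Qf-Pf}N\le\sum_{l,a}\E_Q[\Delta_{l,a}G_{l,a}]+\frac{C\eps}{\sqrt k}+\frac{CL_J}N .
\end{equation}
Fix $l$ and $a$ and drop these indices. Write $\|\cdot\|_R$ for the norm of $L^2(R_L)$. With $G^B=\E_Q[G|W_{B^c}]$,
\[
\Inf_B^R(G)\le\|G-G^B\|_R^2\le2\Inf_B^Q(G)+8K^2H^2(Q_L,R_L).
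\]
Use this for the intervals of length $b$, and $\Inf^R_B(G)\le K^2$ for the shorter ones. Proposition \ref{p:inf} and \eqref{e:hell} give
\[
\frac1b\sum_B\Inf_B^R(G)\le C\Bigl(1+\frac{L\eps}{\sqrt b}+\frac{L^2\eps^2}b\Bigr).
\]
On the kernel of $\Pi$, the eigenvalues exceed $k/(4b)$. So $\|G-\Pi G\|_R\le C(\sqrt b+L\eps)/\sqrt k$, and
\[
\E_R[\Delta G]\le K\|\Pi\Delta\|_R+Ce_l\,\frac{2^{l/2}+L_l\eps}{\sqrt k}.
\]
Moreover, by the Cauchy--Schwarz inequality and \eqref{e:hell},
\[
\bigl|\E_Q[\Delta G]-\E_R[\Delta G]\bigr|\le2Ke_lH(Q_L,R_L)\le Ce_l\sqrt{L_l}\,\eps\le Ce_l\,\frac{L_l\eps}{\sqrt k}.
\]
Insert these bounds in \eqref{e:dual} and use \eqref{e:sums}. Maximizing over $f$ and letting $N\to\infty$ yields
\begin{equation}\label{e:key}
\db(P,Q)\le K\sum_{l,a}\bigl\|\Pi_lu_{l,a}^Q-\Pi_lu_{l,a}^P\bigr\|_R+C\,\frac{\eps+k\eps^2}{\sqrt k}.
\end{equation}

\emph{Step 4: the net.} Map $P$ to the vector $(\Pi_lu^P_{l,a})_{l,a}$, with the norm given by the sum in \eqref{e:key}. By \eqref{e:rank}, these vectors lie in a space of dimension $D\le C(J+1)q^{k/2}$. By \eqref{e:sums}, the image of $\mathcal B$ has diameter at most $C\eps$. A comparison of volumes shows that a maximal $\eps/\sqrt k$-separated subset of the image has at most $(1+C\sqrt k)^D\le\exp(Cq^{3k/4})$ points. Choose one preimage of each point and apply \eqref{e:key}.
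\end{proof}

\section{Upper bound proofs}\label{s:up}

\begin{proof}[Proof of Theorem \ref{t:adapt}]
Let $m=\lfloor n/2\rfloor$ and $N=n-m$. The first $m$ symbols produce a list of candidates, and the last $N$ symbols select one of them.

\emph{The candidates.} In this proof, $\hat P$ is computed from $X_1^m$. For integers $M'\ge q$, $k\ge1$ and $i\ge1$, put $\eps=i\sqrt{q^k/n}$ and
\[
\mathcal B(M',k,i)=\bigl\{Q\in\mathcal C_{M'}:\ v_k^*(Q)\le\eps,\ H(Q_{k+1},\hat P_{k+1})\le\eps\bigr\}.
\]
In each of these sets choose a net as in Theorem \ref{t:cover}, and give its members the weight
\[
\ell=C_{M'}q^{3k/4}+e^{2M'^2}+k+i .
\]
List the members of all the nets as $Q^\alpha$, with weights $\ell_\alpha$. The list is non-empty, because the uniform i.i.d.\ process belongs to $\mathcal B(M',k,i)$ for large $i$. It satisfies $\sum_\alpha e^{-\ell_\alpha}\le1$. Put $\pi_\alpha=\ell_\alpha^{3/5}/\sqrt N$.

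\emph{The selection.} For each pair, choose $f_{\alpha\beta}=f_{\beta\alpha}\in\Lip_N$ with $|Q^\alpha f_{\alpha\beta}-Q^\beta f_{\alpha\beta}|=N\db_N(Q^\alpha,Q^\beta)$. Define
\[
T(\alpha)=2\pi_\alpha+\sup_\beta\Bigl\{\frac1N\bigl|f_{\alpha\beta}(X_{m+1}^n)-Q^\alpha f_{\alpha\beta}\bigr|-\pi_\beta\Bigr\}.
\]
We have $\pi_\alpha\le T(\alpha)<\infty$, and only finitely many weights lie below any level. So $T$ has a minimizer $\hat\alpha$. The estimator is $\tilde P^{(n)}=Q^{\hat\alpha}$.

\emph{The risk.} By the triangle inequality, $\db_N(Q^\alpha,Q^\beta)\le T(\alpha)+T(\beta)-\pi_\alpha-\pi_\beta$. The kernel of $Q^\alpha$ has $\kappa^{-1}\le\ell_\alpha^{1/2}\le N\pi_\alpha$, so Lemma \ref{l:coup}(iv) gives $\db(Q^\alpha,Q^\beta)\le T(\alpha)+T(\beta)$. Let
\[
\xi=\sup_{\alpha,\beta}\Bigl(\frac1N\bigl|f_{\alpha\beta}(X_{m+1}^n)-Pf_{\alpha\beta}\bigr|-\pi_\alpha-\pi_\beta\Bigr)_+ .
\]
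Then $T(\beta)\le\db(P,Q^\beta)+3\pi_\beta+\xi$. Hence, for every $\beta$,
\begin{equation}\label{e:select}
\db(P,\tilde P^{(n)})\le\db(P,Q^\beta)+2T(\beta)\le3\db(P,Q^\beta)+6\pi_\beta+2\xi .
\end{equation}
Condition on $X_{\le m}$, which fixes the candidates. Apply Lemma \ref{l:coup}(ii) to each $f_{\alpha\beta}$, with $u+\ell_\alpha+\ell_\beta$ in place of $u$. Since $K\sqrt\ell\le\ell^{3/5}+K^6$, the union bound gives $\xi\le(K+2K^6+K\sqrt u)/\sqrt N$ with probability at least $1-2e^{-2u}$. Thus $\E\xi\le C/\sqrt n$.

Fix $k$, and let $i$ be the least integer for which $P\in\mathcal B(M,k,i)$. Then
\[
\eps\le\sqrt{q^k/n}+v_k^*+H(P_{k+1},\hat P_{k+1}).
\]
By Lemma \ref{l:marg}, $\E\eps^2\le C\bar\eps^2$, where $\bar\eps=v_k^*+\sqrt{q^k/n}$. Some $Q^\beta$ in the net of this set satisfies
\[
\db(P,Q^\beta)\le C\,\frac{\eps+k\eps^2}{\sqrt k},\qquad\pi_\beta\le\frac{C\,i\,q^{9k/20}}{\sqrt n}\le\frac{C\eps}{\sqrt k}.
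\]
By \eqref{e:select}, the risk is at most $C(\bar\eps+k\bar\eps^2)/\sqrt k$.

If $k\sqrt{q^k/n}\le1$, then $k\bar\eps\le4M+1$ by \eqref{e:basic}, and this is the claimed bound for that $k$. We may assume $n\ge q$, so there is a largest such integer, say $k'$. The bound for $k'$ is at most $Ck'^{-3/2}$. For $k>k'$, the monotonicity of $q^k/k$ gives $\sqrt{q^k/(kn)}>(k'+1)^{-3/2}$. So the bound for $k'$ implies the bounds for all larger $k$.
\end{proof}

The proof of Theorem \ref{t:pml} uses an auxiliary Markov chain. Its kernel is an average of the true kernel, so it has the coupling properties of $P$ whatever its order. This takes the place of the assumption on the restricted continuity rate.

Let $0\le m<n$. Let $c_t\in A^m$ be the string preceding $X_t$ in the circular sample. Put $x^{(t)}=X_{<t}$ for $t>m$, and for $t\le m$ let $x^{(t)}$ be any past ending in $c_t$. For $w\in A^m$, let $\bar g_m(\cdot|w)$ be the average of $g(\cdot|x^{(t)})$ over the $t\le n$ with $c_t=w$. If there is no such $t$, let it be $g(\cdot|x)$ for any past $x$ ending in $w$. Finally, put
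\[
\nu_m=\sum_{w\in A^m}\hat P(w)\|\hat P(\cdot|w)-\bar g_m(\cdot|w)\| .
\]

\begin{proposition}\label{p:fixed}
For $P\in\CM$ and $0\le m<n$, we have $\db(P,\hat P[m])\le K(v_m+\nu_m)$. With probability at least $1-e^{-u}$,
\begin{equation}\label{e:nu}
\nu_m\le2\sqrt{(q^{m+1}+u)/n}\qquad\text{for all }0\le m<n .
\end{equation}
\end{proposition}

\begin{proof}
If $x$ ends in $w$, then $\|\bar g_m(\cdot|w)-g(\cdot|x)\|\le v_m$. So the first claim follows from Lemma \ref{l:coup}(iii). Next,
\[
n\nu_m=\max\sum_{t=1}^n\bigl(\mathbf 1\{X_t\in A_{c_t}\}-g(A_{c_t}|x^{(t)})\bigr),
\]
where the maximum is over the $2^{q^{m+1}}$ families of subsets $A_w\subset A$, $w\in A^m$. The terms with $t>m$ are martingale differences, each confined to an interval of length one. By the Azuma--Hoeffding inequality, except with probability $e^{-u-m-1}$,
\[
\nu_m\le\frac mn+\sqrt{\frac{q^{m+1}\log2+u+m+1}{2n}} .
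\]
This implies the bound in \eqref{e:nu}, since $m+1\le q^{m+1}/2$. Sum the probabilities over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pml}]
Let $k\le r$ attain the minimum in the claim, write $m=\hat k$, and assume \eqref{e:nu}. The definition of $\hat k$ gives
\begin{equation}\label{e:crit}
n(\hat h_m-\hat h_k)\le(q-1)(q^k-q^m)\pen(n).
\end{equation}

\emph{The case $m<k$.} Let $\bar P$ be a stationary Markov chain with kernel $\bar g_m$. Each $\bar g_m(\cdot|w)$ is a mixture of distributions $g(\cdot|x)$ with $x$ ending in $w$. Hence the continuity rate of $\bar g_m$ is at most that of $g$, and $\kappa(\bar g_m)\ge1/K$. Also, $\hat h_m-\hat h_k$ is the $\hat P$-average of the Kullback--Leibler divergence between the empirical conditional laws of orders $k$ and $m$. Lemma \ref{l:coup}(iii), applied to $\bar P$, and Pinsker's inequality give
\[
\db(\bar P,\hat P[m])\le K\nu_m,\qquad\db(\bar P,\hat P[k])\le K\Bigl(\nu_m+\sqrt{(\hat h_m-\hat h_k)/2}\Bigr).
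\]
Together with Proposition \ref{p:fixed} and \eqref{e:crit}, this shows
\[
\db(P,\hat P[m])\le K\Bigl(v_k+\nu_k+2\nu_m+\sqrt{q^{k+1}\pen(n)/n}\Bigr),
\]
and \eqref{e:nu} yields the claim.

\emph{The case $m\ge k$.} Now $\db(P,\hat P[m])\le K(v_k+\nu_m)$. By \eqref{e:nu}, it suffices to prove that, except with probability $2e^{-u}$,
\begin{equation}\label{e:over}
q^m\le C\bigl(q^k\pen(n)+nv_k^2+u\bigr).
\end{equation}
Let $\Lambda=-\log g(X_1^n|X_{\le0})$. The ratio $g(X_t|X_{<t})/P(X_t|X_{t-k}^{t-1})$ has conditional mean at most $1+4Mv_k^2$ given $X_{<t}$. Apply Markov's inequality to the product of these ratios. Since $\hat h_k$ is the minimal empirical cross entropy of order $k$, and at most $k$ circular contexts differ from the true ones,
\begin{equation}\label{e:hk}
n\hat h_k\le\Lambda+4Mnv_k^2+k\log M+u
\end{equation}
except with probability $e^{-u}$.

For the distributions $\mathrm{KT}_j$ of Lemma \ref{l:kt}, we have $\E[\mathrm{KT}_j(X_1^n)e^\Lambda]=1$. So, except with probability $e^{-u}$, the bound $\log\mathrm{KT}_j(X_1^n)\le-\Lambda+u+j+1$ holds for all $j<n$. Since $-n\hat h_m\le\sum_{t>m}\log\hat P(X_t|X_{t-m}^{t-1})$, that lemma gives
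\begin{equation}\label{e:hm}
n\hat h_m\ge\Lambda-\frac{q-1}2q^m\log(1+nq^{-m})-c_q'q^m-u,
\end{equation}
where $c'_q$ depends only on $q$. Combine \eqref{e:crit}, \eqref{e:hk} and \eqref{e:hm} with $\pen(n)\ge\frac12\log n$:
\[
q^m\Bigl(\frac{q-1}2\log\frac1{n^{-1}+q^{-m}}-c'_q\Bigr)\le q^{k+1}\pen(n)+4Mnv_k^2+k\log M+2u .
\]
The bracket is at least $1$ once $n$ and $m$ exceed constants depending on $q$. For smaller $m$ the bound \eqref{e:over} is trivial, and for smaller $n$ the theorem is trivial.
\end{proof}

\section{Lower bound proofs}\label{s:low}

In this section, constants may depend on $q$, $p$ and $\gamma$. Let $U$ be the uniform i.i.d.\ process. Let $\psi:A\to\{-1,0,1\}$ equal $1$ and $-1$ at two fixed symbols, and $0$ elsewhere.

\begin{proof}[Proof of the lower bound in Theorem \ref{t:minimax}]
Write $k=k_n$. The definition of $k_n$, together with $\gamma_0>0$ if $k=1$, gives $\eps_n\le C\gamma_{k-1}$. Also $k\gamma_{k-1}\le\sum_j\gamma_j$. Hence $\delta=c_0\eps_n$, with a small constant $c_0$, satisfies
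\[
\delta\le\min(\gamma_{k-1},1-qp),\qquad k\delta\le\frac1{10q},\qquad n\delta^2\le\frac{q^{k-1}}8 .
\]
For $\sigma:A^{k-1}\to\{-1,1\}$, put $\phi_\sigma(x_0^k)=\psi(x_0)\sigma(x_1^{k-1})\psi(x_k)$. Let $P^\sigma$ be the stationary Markov chain of order $k$ with transition probabilities $(1+\delta\phi_\sigma)/q$. It belongs to $\mathcal P(p,\gamma)$. Since $\sum_a\psi(a)=0$, its marginal on $A^k$ is uniform. So the density of $P^\sigma_t$ with respect to $U_t$ is
\[
Z_t^\sigma=\prod_{i=k+1}^t\bigl(1+\delta\phi_\sigma(x_{i-k}^i)\bigr).
\]

\emph{Separation.} Suppose that $\sigma$ and $\sigma'$ differ on at least one eighth of $A^{k-1}$. With norms taken under $U$, we have $\|\phi_\sigma-\phi_{\sigma'}\|_2\ge\sqrt2/q$. The difference $\rho=Z_{2k}^\sigma-Z_{2k}^{\sigma'}$ is the sum of the $k$ martingale differences
\[
d_t=\delta\bigl(Z_{t-1}^\sigma\phi_\sigma(x_{t-k}^t)-Z_{t-1}^{\sigma'}\phi_{\sigma'}(x_{t-k}^t)\bigr),\qquad k<t\le2k .
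\]
Here both densities are within $2k\delta$ of $1$. So $d_t$ is within $4k\delta^2\le0.4\,\delta/q$ of $\delta(\phi_\sigma-\phi_{\sigma'})$, whence $\|d_t\|_2\ge\delta/q$ and $|d_t|\le3\delta$.

By orthogonality, $\|\rho\|_2\ge\sqrt k\,\delta/q$. By the Azuma--Hoeffding inequality, $\|\rho\|_4\le C\sqrt k\,\delta$. H\"older's inequality now gives $\|\rho\|_1\ge\|\rho\|_2^3/\|\rho\|_4^2\ge c\sqrt k\,\delta$. In any coupling, two strings of length $2k$ with these laws differ with probability at least $\|\rho\|_1/2$. Therefore
\begin{equation}\label{e:sep}
\db(P^\sigma,P^{\sigma'})\ge\db_{2k}(P^\sigma,P^{\sigma'})\ge\frac{\|\rho\|_1}{4k}\ge\frac{c\,\delta}{\sqrt k}.
\end{equation}

\emph{Information.} Choose $\sigma$ uniformly at random. The Kullback--Leibler divergence of $P_n^\sigma$ from $U_n$ is at most $n\delta^2$. The coordinates of $\sigma$ are independent, so
\[
\sum_{w\in A^{k-1}}I(\sigma(w);X_1^n)\le I(\sigma;X_1^n)\le n\delta^2\le q^{k-1}/8 .
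\]
By Pinsker's inequality, any guess of $\sigma(w)$ is wrong with probability at least $\frac12-\sqrt{I(\sigma(w);X_1^n)/2}$. By concavity, any guess $\hat\sigma$ of $\sigma$ has an expected fraction of errors at least $1/4$. So this fraction is at least $1/8$ with probability at least $1/8$.

Given an estimator $\tilde P$, let $P^{\hat\sigma}$ be the member of the family closest to it. Then $\db(P^\sigma,P^{\hat\sigma})\le2\db(P^\sigma,\tilde P)$, and \eqref{e:sep} shows that the average risk is at least $c\,\delta/\sqrt k$.
\end{proof}

\begin{remark}
By superadditivity, $\db_n\ge\frac12\db_{2k}$ for $n\ge2k$. So, for large $n$, Theorem \ref{t:minimax} also holds for the loss $\db_n$ of \cite{T}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p:neg}]
Let $P^{j,\delta}$ be the stationary process with kernel $(1+\delta\psi(x_{-j})\psi(a))/q$. It belongs to $\mathcal P(p,\gamma)$ if $\delta\le\min(\gamma_{j-1},1-qp)$. It consists of $j$ independent interleaved Markov chains with uniform marginals, and $\E\psi(X_0)\psi(X_j)=4\delta/q^2$. The function $\frac14\sum_{t\le N-j}\psi(x_t)\psi(x_{t+j})$ belongs to $\Lip_N$. Hence
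\begin{equation}\label{e:lag}
\db(P^{j,\delta},Q)\ge\delta/q^2\qquad\text{if }\E_Q\psi(X_0)\psi(X_j)=0 .
\end{equation}

(i) Let $J_0=1$, and choose even integers $J_i$ with $\log J_i\ge q^{J_{i-1}}$. Put $\gamma_0=1$ and $\gamma_j=J_i^{-2}$ for $J_{i-1}\le j<J_i$. This sequence is summable and positive, so $k_n\to\infty$. Take $J=J_i$ large and $n=\lfloor J^4\log J\rfloor$. Then $k_n\le\lceil\log_q\log J\rceil$, so $\eps_n\le CJ^{-2}$.

Consider the $J/2$ processes $P^{j,\delta}$ with $J/2<j\le J$ and $\delta=J^{-2}/2$. None of these lags divides another, so by \eqref{e:lag} the processes are $\delta/q^2$-separated. Their divergences from $U_n$ are at most $n\delta^2\le\frac14\log J$. Fano's inequality gives $\mathcal R_n\ge c\delta\ge c\,\eps_n$.

(ii) Let the true process be $P^{j,\delta}$ with $j=\lceil\log_qn\rceil+1$ and $\delta=j^{-s}$. Put $D_m=\log q-\hat h_m$, which is non-decreasing in $m$. By Lemma \ref{l:coup}(iii) and Pinsker's inequality, $\db(U,\hat P[m])\le\sqrt{D_m/2}$.

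For $m\le\log_qn$, the true marginal on $A^{m+1}$ is uniform. Also $D_m$ is at most the Kullback--Leibler divergence, hence at most the $\chi^2$-divergence, of $\hat P_{m+1}$ from $U_{m+1}$. Lemma \ref{l:marg} gives
\[
\E D_m\le Cq^m/n+2q^{m+1}(2m/n)^2\le Cq^m/n .
\]
If $\hat k=m\ge1$, comparison with the order $0$ yields $\frac14q^m\log n\le nD_m\le n\log q$. Thus $\hat k\le\log_qn$ for large $n$, and Markov's inequality gives $\Pr(\hat k=m)\le C/\log n$ for each $m\ge1$.

Let $m_1=\lfloor\log_q(n\delta^2/\log n)\rfloor=\log_qn-O(\log\log n)$. Then $\Pr(\hat k>m_1)\to0$ and $\E D_{m_1}\le C\delta^2/\log n$. So $\db(U,\hat P[\hat k])\le\delta/(2q^2)$ with probability tending to one. The claim follows from \eqref{e:lag} with $Q=U$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The first lemma collects known consequences of the maximal coupling; compare \cite{Ma,BFG,CGT}. The short proof is included.

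\begin{lemma}\label{l:coup}
Let $X$ have stationary law $P$ with a kernel $g$ such that $\kappa=\kappa(g)>0$. Let $Y$ have any stationary law $Q$, and let $f\in\Lip_N$.
\begin{enumerate}
\item[(i)] We have $|f_t(x)-f_t(y)|\le\#\{1\le i\le t:x_i\ne y_i\}+\kappa^{-1}-1$. In particular, the oscillation and the absolute value of $F_t(x,\cdot)$ are at most $\kappa^{-1}$.
\item[(ii)] The variance of $f(X_1^N)$ is at most $N\kappa^{-2}$, and for $u>0$,
\[
\Pr\bigl(|f(X_1^N)-Pf|>\kappa^{-1}(1+\sqrt{Nu})\,\big|\,X_{\le0}\bigr)\le2e^{-2u}.
\]
\item[(iii)] We have
\[
\Bigl|Qf-Pf-\sum_{t=1}^N\sum_{a\in A}\E\bigl[(g^Q-g)(a|Y_{<t})F_t(Y_{<t},a)\bigr]\Bigr|\le\kappa^{-1}.
\]
Consequently, $\db(P,Q)\le\kappa^{-1}\E\|g^Q(\cdot|Y_{<0})-g(\cdot|Y_{<0})\|$.
\item[(iv)] If $\kappa'=\kappa(g^Q)>0$, then $\db(P,Q)\le\db_N(P,Q)+(\kappa^{-1}+\kappa'^{-1})/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run $g$ from two pasts, coupling each step maximally. At the start, and after every disagreement, the conditional probability of no further disagreement is at least $\kappa$. So the expected number of disagreements is at most $\kappa^{-1}-1$, which gives (i).

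For every sequence $x$,
\[
f(x_1^N)=f_0(x_{\le0})+\sum_{t=1}^NF_t(x_{<t},x_t).
\]
By (i), $f_0$ has oscillation at most $\kappa^{-1}$, and its mean under $P$ is $Pf$. For $x=X$ the summands are martingale differences, so orthogonality and the Azuma--Hoeffding inequality give (ii). Taking expectations with $x=Y$ gives the first part of (iii). The second part follows by duality as $N\to\infty$.

For (iv), couple the two processes in successive blocks of length $N$, optimally given the earlier blocks. By (i) with $t=0$, the conditional law of a block is within $\db_N$-distance $\kappa^{-1}/N$ of $P_N$, and similarly for $Q$. The triangle inequality bounds the cost of each block.
\end{proof}

\begin{lemma}\label{l:marg}
Let $P\in\CM$ and $k\ge0$. For $w\in A^{k+1}$, put $\check P(w)=n^{-1}\sum_{t=1}^n\mathbf 1\{X_{t-k}^t=w\}$. Then
\[
\E\sum_w\frac{(\check P(w)-P(w))^2}{P(w)}\le\frac{Cq^k}n,\qquad\sum_w|\hat P(w)-\check P(w)|\le\frac{2k}n .
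\]
In particular, $\E H^2(\hat P_{k+1},P_{k+1})\le Cq^k/n$.
\end{lemma}

\begin{proof}
Every conditional probability of a symbol is at most $\theta=1-1/M$. So the covariance of two of the indicators at a lag $j\le k$ is at most $P(w)\theta^j$.

If two pasts share their last $i$ symbols, then $|g(w|x)-g(w|y)|\le(k+1)\theta^kv_i$. In the coupling of Lemma \ref{l:coup}, the start and each disagreement begin a run of agreements. The expected number of runs is at most $K$, and the values $v_i$ along one run sum to at most $M$. Hence, for any pasts $x$ and $y$,
\[
\sum_{j>k}\bigl|\Pr(X_{j-k}^j=w|X_{\le0}=x)-\Pr(X_{j-k}^j=w|X_{\le0}=y)\bigr|\le(k+1)\theta^kKM\le C .
\]
The absolute covariances at the lags $j>k$ therefore sum to at most $CP(w)$. So $\check P(w)$ has variance at most $CP(w)/n$, which is the first bound.

The second bound holds because the two counts can differ only at $t\le k$. The last claim follows since $H^2$ is at most both the $\chi^2$-divergence and the $\ell^1$-distance.
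\end{proof}

\begin{lemma}\label{l:kt}
For $0\le m<n$ there is a distribution $\mathrm{KT}_m$ on $A^n$ such that, for every $m$-order transition matrix $T$ and every $x_1^n$,
\[
\sum_{t=m+1}^n\log T(x_t|x_{t-m}^{t-1})\le\log\mathrm{KT}_m(x_1^n)+\frac{q-1}2q^m\log(1+nq^{-m})+c_qq^m,
\]
where $c_q$ depends only on $q$.
\end{lemma}

\begin{proof}
For any string of length $N\ge1$, the maximal i.i.d.\ log-likelihood exceeds the log-probability under the Dirichlet$(\frac12,\dots,\frac12)$ mixture by at most $\frac{q-1}2\log N$ plus a constant depending on $q$; see \cite{KT,CS}. Give the first $m$ symbols the uniform law, and use this mixture separately after each context $w\in A^m$. If $w$ is used $N_w$ times, concavity gives $\sum_w\log(1+N_w)\le q^m\log(1+nq^{-m})$.
\end{proof}

\end{document}
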